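\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand\NCOH{\mathbf{NCoh}}
\newcommand\PCOH{\mathbf{Pcoh}}
\newcommand\cL{\mathcal L}
\newcommand\Nat{\mathbb N}
\newcommand\Deg{\mathbb D}
\newcommand\St{\mathsf P}
\newcommand\Sf{\mathsf S}
\newcommand\Df{\mathsf D}
\newcommand\Into{\mathsf I}
\newcommand\Hd{\mathsf H}
\newcommand\Nf{\mathsf N}
\newcommand\Sem[1]{\llbracket #1\rrbracket}
\newcommand\To{\Rightarrow}
\newcommand\Lto{\multimap}
\newcommand\With{\mathop{\&}\nolimits}
\newcommand\Oc{\mathord{!}}
\newcommand\Pt{\mathsf{pt}}
\newcommand\Var{\mathsf{var}}
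\newcommand\Rb{\mathsf{rb}}
\newcommand\Run{\mathsf{run}}
\newcommand\Bool{\mathsf{Bool}}
\newcommand\Tnat{\mathsf{nat}}
\newcommand\Tdet{\textup{(\textbf{T-det})}}
\newcommand\Tprob{\textup{(\textbf{T-prob})}}
\newcommand\Dprob{\textup{(\textbf{D-prob})}}
\newcommand\Case{\smallbreak\noindent$\triangleright$\ }
\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}

\title{Coherent differentiation is fully complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coherent differentiation adds derivatives to the $\lambda$-calculus and avoids non-determinism by restricting the sums that can be formed. We prove that it is complete for its two main models. In non-uniform coherence spaces and in probabilistic coherence spaces, the dinatural families of any simple type are exactly the least upper bounds of increasing sequences of coherent differential programs. The deterministic case needs the coherent Taylor operator, with which every finite family is a program. In the probabilistic case first derivatives suffice, up to a factor arbitrarily close to $1$. The theorem extends to PCF, where it characterizes the elements of the standard models which are limits of programs. We also prove that a sum of resource terms is deterministic in all ordinary contexts if and only if it is a limit of coherent Taylor programs.
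\end{abstract}

\section*{Introduction}

The differential $\lambda$-calculus~\cite{ER03} can differentiate programs of all types, but it has to allow the sum of any two terms of the same type, for instance of the two booleans. Ehrhard's coherent differentiation~\cite{E23a} does without this rule. A type $\Sf A$ holds the pairs of elements of $A$ which may be added, and the derivative of $f:A\To B$ is the map $(x,u)\mapsto(f(x),f'(x)\cdot u)$ of type $\Sf A\To\Sf B$. This makes sense in models where the booleans cannot be added, notably in non-uniform coherence spaces and in probabilistic coherence spaces. The theory has since been extended to PCF~\cite{E23b}, to Taylor expansion~\cite{EW25} and to general monoids of degrees~\cite{EW26}.

These works show that some differential programs are deterministic. They do not say how many are missed, nor what exactly the new operations add to the $\lambda$-calculus. This leaves the following question.
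\begin{quote}
Is every deterministic, or probabilistic, use of differentiation an instance of coherent differentiation?
\end{quote}
Semantically this is a problem of full completeness, and the two models seem to be poor candidates. Coherence spaces contain Berry's Gustave function. Probabilistic coherence spaces contain the function $4v_0v_1$ of a subprobability distribution $(v_0,v_1)$, although no program has a coefficient larger than $2$ on this monomial.

We show that such elements disappear when one requires uniformity in the ground type, in the standard sense of dinaturality. What remains is exactly coherent differentiation.
\begin{itemize}
\item In both models the dinatural families of a type $A$ are the elements of one explicit object $\Nf(A)$, whose points are resource terms. They are also the least upper bounds of increasing sequences of coherent differential programs (Theorem~\ref{th:main}).
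\item A set of resource terms which never yields both booleans in an ordinary context is such a least upper bound (Theorem~\ref{th:max}). So the coherent Taylor calculus is, up to limits, the largest deterministic fragment of the simply typed differential $\lambda$-calculus.
\item Full completeness also holds for PCF, with integers interpreted by linear continuations. An element of either standard model is a limit of programs exactly when it extends to a dinatural family (Theorem~\ref{th:pcf} and Corollary~\ref{cor:pcf}).
\end{itemize}
The proof also explains what derivatives compute. Every finite family is obtained from an ordinary program by attaching counters to its subterms. The derivatives add up the counters along a run, and the summability structure then keeps, relabels or discards the run.

In the probabilistic case the theorem determines the admissible coefficients exactly. For instance $(f,x,y)\mapsto r\,f''(0)\cdot(x,y)$ is a morphism for all probabilistic coherence spaces if and only if $r\leq 1/4$. The value $1/4$ is reached by a program which tosses a fair coin between $x$ and $y$. Larger values are refuted by taking for $f$ the undefinable function $4v_0v_1$. Thus the undefinable elements, used as tests, help to enforce completeness.

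\paragraph*{Content.}
Section~\ref{sec:prelim} recalls the two models. Section~\ref{sec:calculus} presents the calculus and proves that its terms are dinatural. Section~\ref{sec:resource} introduces $\Nf(A)$ and states the main theorem. Section~\ref{sec:def} shows that the finite elements of $\Nf(A)$ are definable, and Section~\ref{sec:compl} that every dinatural family comes from $\Nf(A)$. Section~\ref{sec:max} deals with determinism in ordinary contexts and Section~\ref{sec:pcf} with PCF.

\paragraph*{Related work.}
Dinaturality as a form of uniformity comes from~\cite{BFSS90} and full completeness from~\cite{AJ94}. For static models, full completeness has been proved for multiplicative linear logic~\cite{Loa94,BS96,Tan97,DHPP26} and for its extension by additives~\cite{BHS05}; see also~\cite{TAH26} on definability in a profunctorial model. Game semantics gives definability for PCF~\cite{HO00}. We know of no earlier full completeness theorem for coherence spaces or probabilistic coherence spaces at types involving the exponential, nor for a coherent differential calculus.

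Several ingredients are borrowed. Extracting a linking from a dinatural family is the usual first step of the static theorems above. The use of coherence to exclude incorrect linkings is due to Retor\'e~\cite{Ret97}, and Pagani~\cite{Pag06} relates it to exponentials. Our two correctness conditions are those of Lamarche's essential nets~\cite{Lam08}, and the matching of resource terms with linked trees is close to~\cite{TO16}. The read-back of Section~\ref{sec:readback} is normalization by evaluation~\cite{BS91}, used as in~\cite{Atk09} to recover syntax from a uniform family. The link between linear continuations and well-bracketing is studied in~\cite{Lai03}.

On ordinary types, the coherence of $\Nf(A)$ is that of Ehrhard and Regnier~\cite{ER08}, which is used in~\cite{BHP13} to characterize Taylor expansions. Vaux~\cite{Vau19} suggests considering probabilistic coherence spaces of resource terms, and probabilistic Taylor expansions are studied in~\cite{DL19}. The use of derivatives to count calls appears in~\cite{E22}.

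\section{Preliminary notions and results}\label{sec:prelim}

\subsection{Vectors and matrices}
A \emph{vector} on a countable set is a function from this set to $[0,\infty]$, and $\delta_a$ is the basis vector at $a$. Matrices are composed as usual, with $0\cdot\infty=0$. For a finite multiset $m$ we set $x^m=\prod_a x(a)^{m(a)}$, and $x^!$ is the vector $m\mapsto x^m$. If $f$ is a matrix, $\Oc f$ is the matrix such that $(\Oc f)\,x^!=(fx)^!$ as formal power series in $x$. A vector $F$ on pairs $(m,b)$ is identified with the formal power series $F(x)(b)=\sum_m F(m,b)\,x^m$. We write $[\xi^m]$ for the extraction of a coefficient.

Sets are identified with boolean vectors, for which $1+1=1$. Since all coefficients are nonnegative, taking supports commutes with the operations above. We therefore compute with real coefficients and obtain the boolean identities by taking supports.

\subsection{The two models}
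The category $\cL$ will be $\PCOH$ or $\NCOH$. Both are models of linear logic with countable products. An object $X$ has a countable \emph{web} $|X|$ and a set $\St X$ of vectors on $|X|$, which we call \emph{states}. We have $\cL(X,Y)=\St(X\Lto Y)$ and $X\To Y=\Oc X\Lto Y$. Webs are disjoint unions for $\&$ and $\oplus$, products for $\otimes$ and $\Lto$, and sets of finite multisets for $\Oc$. The structural matrices depend only on the webs, and those of $\NCOH$ are the supports of those of $\PCOH$.

In $\PCOH$~\cite{DE11}, one requires $\St X=(\St X)^{\perp\perp}$, where $V^\perp=\{y\mid\forall x\in V\ \langle x,y\rangle\leq1\}$. Each coordinate must be bounded and not identically zero on $\St X$. The set $\St X$ is convex, and $\St1=[0,1]$. The states of a product are the families of states. The sets of states of a sum, of $X\otimes Y$ and of $\Oc X$ are the bipolars of the injections of states, of the $x\otimes y$ and of the $x^!$ respectively. A power series is a state of $X\To Y$ iff it maps states to states, and it is then determined by this function.

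In $\NCOH$~\cite{BE01,Bou11}, each unordered pair of points, equal or not, has a \emph{sign}: $+$ (strict coherence), $0$ (neutrality) or $-$ (strict incoherence). The states are the \emph{cliques}, the sets containing no pair of sign $-$. The point of $1$ has sign $0$ with itself. Signs of compound objects are as follows.
\begin{itemize}
\item Points in distinct components have sign $+$ in a product and $-$ in a sum. Within a component signs are unchanged.
\item In $X\otimes Y$ the sign is $-$ if one of the two signs is $-$, it is $0$ if both are $0$, and it is $+$ otherwise.
\item In $X\Lto Y$ the sign is $+$ if the sign in $X$ is $-$ or the sign in $Y$ is $+$, it is $0$ if both are $0$, and it is $-$ otherwise.
\item In $\Oc X$, the sign of $m,m'$ is $-$ if some $a\in m$ and $a'\in m'$ have sign $-$. Otherwise it is $0$ if $m$ and $m'$ can be matched by pairs of sign $0$, and $+$ if not. This is Boudes' free exponential.
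\end{itemize}
In both models $\St X$ is downward closed and compact for pointwise convergence. Recursive equations built from the connectives have least solutions, obtained as unions of increasing chains of subobjects (see~\cite{DE11} for $\PCOH$; in $\NCOH$ this is an inductive definition of signs).

\subsection{Summable families and derivatives}
The set $\Deg$ of \emph{degrees} is $\{0,1\}$ or $\Nat$. Let $\Into=\With_{d\in\Deg}1$ and $\Sf^pX=\Into^{\otimes p}\Lto X$. A vector of $\Sf^pX$ is a family $(x_d)_{d\in\Deg^p}$ of vectors of $X$. In $\PCOH$ it is a state iff $\sum_dx_d\in\St X$. In $\NCOH$ it is a state iff the $x_d$ are cliques and points taken in distinct components have sign $+$. We identify $\Sf^p(X\To Y)$ with $X\To\Sf^pY$.

In both models there is a linear morphism $\Df$ from $X\To Y$ to $\Sf X\To\Sf Y$~\cite{E23a,E23b,EW25}, whose iterates are given by
\begin{equation}\label{eq:D}
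(\Df^pF)(x)_e=[\epsilon^e]\,F\Big(\sum_{d\in\Deg^p}\epsilon^dx_d\Big)\qquad(e\in\Deg^p),
\end{equation}
where $\epsilon=(\epsilon_1,\dots,\epsilon_p)$. For $\Deg=\{0,1\}$ this is coherent differentiation, $\Df F(x_0,x_1)=(F(x_0),F'(x_0)\cdot x_1)$. For $\Deg=\Nat$ it is coherent Taylor expansion.

Let $g$ be a partial function from $\Deg^p$ to $\Deg^q$ with finite domain. The \emph{reindexing} $[g]:\Sf^pX\to\Sf^qX$ is given by $([g]x)_e=\sum_{g(d)=e}x_d$. It is a morphism, induced by the map $\Into^{\otimes q}\to\Into^{\otimes p}$ whose $d$th component is the $g(d)$th projection, or $0$ if $g(d)$ is undefined.

\section{The calculus and its dinatural semantics}\label{sec:calculus}

As in the calculus outlined in~\cite{E23a}, there is one unspecified ground type $\iota$. Types and terms are
\begin{align*}
A,B&::=\Sf^p\iota\mid A\To B\\
M,N&::=x\mid\lambda x^A\,M\mid(M)N\mid0\mid\Df M\mid[g]M\mid M\oplus_rN
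\end{align*}
with $\Sf(A\To B)=A\To\Sf B$ and $r\in[0,1]$. Besides the usual typing rules, $0$ has every type, $\Df M:\Sf A\To\Sf B$ if $M:A\To B$, $[g]M:\Sf^qA$ if $M:\Sf^pA$, and $M\oplus_rN:A$ if $M,N:A$. A type is \emph{ordinary} if it does not contain $\Sf$, and a term is ordinary if its types are and it contains neither $\Df$ nor $[g]$.

\begin{remark}\label{rk:reindex}
For $\Deg=\{0,1\}$, the projections, injections, flip, sum and monad multiplication of~\cite{E23a} are reindexings. We take all reindexings as primitives, in place of these particular ones and of the typing rules for explicit sums. They only regroup a summable family, as the axioms of summability allow.
\end{remark}

Given an object $X$ interpreting $\iota$, a term has a denotation $\Sem M_X$ in the Kleisli category, with $\Sem{M\oplus_rN}=r\Sem M+(1-r)\Sem N$. We consider three settings.
\begin{itemize}
\item \Tdet: $\cL=\NCOH$, $\Deg=\Nat$, and terms do not contain $\oplus_r$.
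\item \Tprob: $\cL=\PCOH$ and $\Deg=\Nat$.
\item \Dprob: $\cL=\PCOH$ and $\Deg=\{0,1\}$.
\end{itemize}

A type defines a functor $A(X,Y)$, contravariant in $X$ and covariant in $Y$, by $(\Sf^p\iota)(X,Y)=\Sf^pY$ and $(A\To B)(X,Y)=A(Y,X)\To B(X,Y)$. We write $A(X)$ for $A(X,X)$.

\begin{definition}
A \emph{dinatural family} of type $A$ is a family of states $\phi_X\in\St A(X)$, indexed by the objects of $\cL$, such that
\[
A(X,f)\,\phi_X=A(f,Y)\,\phi_Y\qquad\text{for all }f\in\cL(X,Y).
\]
It is \emph{finite} if $\phi_1$ has finite support. Families are ordered pointwise.
\end{definition}

Dinatural families are closed under least upper bounds (lubs) of increasing sequences, since matrices commute with them.

\begin{proposition}\label{prop:sound}
The denotation of a closed term is a dinatural family.
\end{proposition}
\begin{proof}
We follow the argument of~\cite{PA93}. Let first $f\in\PCOH(X,Y)$, and define $R_A\subseteq\St A(X)\times\St A(Y)$ as follows. A pair $(x,y)$ is in $R_{\Sf^p\iota}$ if $y_d=fx_d$ for all $d$. A pair $(F,G)$ is in $R_{A\To B}$ if $(F(x),G(y))\in R_B$ for all $(x,y)\in R_A$.

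Each $R_A$ is defined by linear equations, and $R_{\Sf A}$ is $R_A$ componentwise. So $0$, $[g]$ and $\oplus_r$ preserve these relations. Let $(F,G)\in R_{A\To B}$ and $(x,y)\in R_{\Sf A}$. For all $\epsilon\in[0,1]$ the states $F(\sum_d\epsilon^dx_d)$ and $G(\sum_d\epsilon^dy_d)$ are related. Each equation of $R_B$ then gives an identity of convergent power series in $\epsilon$, which holds coefficientwise. So $\Df$ preserves the relations too. By induction on terms, $(\Sem M_X,\Sem M_Y)\in R_A$ for closed $M:A$.

It remains to prove the second of the following statements.
\begin{enumerate}
\item If $w\in\St A(Y,X)$ then $(A(f,X)w,A(Y,f)w)\in R_A$.
\item If $(x,y)\in R_A$ then $A(X,f)x=A(f,Y)y$.
\end{enumerate}
Both are clear for $\Sf^p\iota$. Let $A=B\To C$. For (1), if $(x,y)\in R_B$ then $B(X,f)x=B(f,Y)y$ by (2) for $B$. Call this state $v$ and apply (1) for $C$ to $w(v)$. For (2), let $(F,G)\in R_A$ and $v\in\St B(Y,X)$. By (1) for $B$ and (2) for $C$,
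\[
C(X,f)\,F(B(f,X)v)=C(f,Y)\,G(B(Y,f)v),
\]
so the two power series to be compared agree on all states.

Last, any relation between countable sets is the support of a substochastic matrix, that is, of a morphism of $\PCOH$ between sums of copies of $1$. The statement for $\NCOH$ follows by taking supports.
\end{proof}

\section{The object of resource terms}\label{sec:resource}

\subsection{Resource terms}
A context $\Gamma$ is a finite list of types, and variables are positions in this list. We define objects $\Hd_\Gamma$ and $\Nf_\Gamma(A)$ as the least solution of
\begin{align*}
\Nf_\Gamma(A_1\To\cdots\To A_n\To\Sf^p\iota)&=\Sf^p\Hd_{\Gamma,A_1,\dots,A_n}\\
\Hd_\Gamma&=\bigoplus_{y\in\Gamma}\Into^{\otimes q}\otimes\Oc\Nf_\Gamma(B_1)\otimes\cdots\otimes\Oc\Nf_\Gamma(B_k)
\end{align*}
where $B_1\To\cdots\To B_k\To\Sf^q\iota$ is the type of $y$. We omit $\Gamma$ when it is empty. Notice that $\Nf_\Gamma(\Sf A)=\Sf\Nf_\Gamma(A)$. The points of $\Nf_\Gamma(A)$ and of $\Hd_\Gamma$ are the finite \emph{resource terms}
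\[
t=\lambda\vec x\,\langle e\rangle h\qquad\text{and}\qquad h=y^d\,b_1\cdots b_k,
\]
where $e\in\Deg^p$, $d\in\Deg^q$, and the \emph{bag} $b_j$ is a finite multiset of points of $\Nf_\Gamma(B_j)$. The variable $y$ is the \emph{head}. The \emph{subterms} of $t$ are $t$ itself and the subterms of the elements of its bags, and the \emph{height} is the depth of nesting of bags. At ordinary types there are no degrees, and these are the $\eta$-long normal resource terms of~\cite{ER08}.

Given states $x_j$ of the $\Nf_\Gamma(B_j)$, the \emph{generator} $y(x_1,\dots,x_k)$ is the state of $\Hd_\Gamma$ with coefficient $x_1^{b_1}\cdots x_k^{b_k}$ at each $y^db_1\cdots b_k$, and $0$ at terms with another head. It is the injection of the tensor product of the $x_j^!$ with the constant vector $1$ of $\Into^{\otimes q}$.

\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item In $\NCOH$, let $Z$ be $\Hd_\Gamma$ or $\Nf_\Gamma(A)$. The cliques of $\Sf^pZ$ are the sets $\{(g(t),t)\mid t\in x\}$, where $x$ is a clique of $Z$ and $g:x\to\Deg^p$ is a function.
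\item In $\NCOH$, every nonempty clique of $\Hd_\Gamma$ is contained in a generator.
\item In $\PCOH$, every finitely supported state of $\Hd_\Gamma$ is below a finite combination $\sum_i\lambda_iw_i$ of generators with $\lambda_i\geq0$ and $\sum_i\lambda_i\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider the property that only equal points can have sign $0$ and only distinct points can have sign $+$. It holds for $1$ and is preserved by $\&$, $\oplus$, $\otimes$, $\Oc$ and $\Sf$, so it holds for $Z$. Hence two points of a clique of $Z$ have sign $+$ iff they are distinct, which gives the statement.

(2) The terms of a clique have the same head, and for each $j$ the elements of their $j$th bags form a clique.

(3) Let $z$ be the state and $T$ its support. The set $\St\Hd_\Gamma$ is the bipolar of the set of generators. The restrictions of the generators to $T$ form a compact set, being the images of finitely many compact sets by polynomial maps. Let $C\subseteq[0,\infty)^T$ be the downward closure of the convex hull of this set and $0$; it is compact and convex. If $z\notin C$, there is $\psi\in\mathbb R^T$ with $\langle\psi,z\rangle>1$ and $\psi\leq1$ on $C$. As $C$ is downward closed, the positive part of $\psi$ has the same properties. It lies in the polar of the generators, a contradiction.
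\end{proof}

\subsection{Their interpretation}
For each object $X$, a resource term in context $\Gamma$ denotes a formal power series in an environment $\gamma=(\gamma_y)_{y\in\Gamma}$. The vector $\Sem{\lambda\vec x\,\langle e\rangle h}(\gamma)$ is the power series in $\vec x$ whose component of degree $e$ is $\Sem h(\gamma,\vec x)$ and whose other components vanish. With fresh indeterminates $\xi_{j,u}$ and $\xi^b=\prod_{j,u}\xi_{j,u}^{b_j(u)}$, we set
\begin{equation}\label{eq:sem}
\Sem{y^db_1\cdots b_k}(\gamma)=[\xi^b]\,\gamma_y\Big(\sum_u\xi_{1,u}\Sem u(\gamma),\dots,\sum_u\xi_{k,u}\Sem u(\gamma)\Big)_d.
\end{equation}
Up to a product of factorials, this is an iterated derivative of $\gamma_y$ at $0$, applied to the elements of the bags. For a vector $z$ of resource terms we put $\Sem z=\sum_tz(t)\Sem t$.

We shall need the support of $\Sem t_X$. A point of $A(X,Y)$, for $A=A_1\To\cdots\To A_k\To\Sf^p\iota$, consists of a \emph{label} in $|Y|$, a degree in $\Deg^p$ and $k$ multisets of points of the $A_j(Y,X)$. We see it as a finite tree in which the children of each node are sorted into bags. Nodes at even depth are \emph{positive} and have labels in $|Y|$. Nodes at odd depth are \emph{negative} and have labels in $|X|$.

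Let $t$ be closed and let $\ell$ map its occurrences of subterms to $|X|$. We define a point $\Pt(t,\ell)$ of $A(X)$. Each occurrence $u=\lambda\vec x\,\langle e\rangle y^db_1\cdots b_k$ gives a positive node $u$ of degree $e$ and a negative node $\bar u$ of degree $d$, both labelled by $\ell(u)$. The bags of $\bar u$ consist of the occurrences in $b_1,\dots,b_k$. The $j$th bag of $u$ consists of the $\bar v$ such that the head of $v$ is $x_j$.

By induction on open terms, the support of $\Sem t_X$ is the set of all the $\Pt(t,\ell)$. Indeed a monomial of~\eqref{eq:sem} is obtained by choosing a monomial of $\Sem u$, with its output point, for each occurrence $u$ in the bags, together with the coordinate of $\gamma_y$ given by these points, by $d$ and by an arbitrary label.

\subsection{The full completeness theorem}
\begin{theorem}\label{th:main}
In each of the settings \Tdet, \Tprob{} and \Dprob, let $A$ be a type and let $\phi=(\phi_X)_X$ be a family of vectors of $A(X)$. The following conditions are equivalent.
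\begin{enumerate}
\item $\phi$ is a dinatural family.
\item $\phi=\Sem z$ for a state $z$ of $\Nf(A)$, which is then unique.
\item $\phi$ is the lub of an increasing sequence of denotations of closed terms of type $A$.
\end{enumerate}
Let moreover $\phi$ be dinatural and finite. In \Tdet{} and \Tprob{} it is the denotation of a term. In \Dprob{} so is $\rho\phi$, for every $0\leq\rho<1$.
\end{theorem}

\begin{example}\label{ex:fxy}
Let $t=\lambda fxy\,f[x,y]$, of type $(\iota\To\iota)\To\iota\To\iota\To\iota$. It denotes $f''(0)\cdot(x,y)$. In $\NCOH$ it has sign $-$ with itself, because its bag contains two different heads. In $\PCOH$ the largest coefficient of a generator at $f[x,y]$ is $\max_rr(1-r)=1/4$. So $r\delta_t$ is a state iff $r\leq1/4$.
\end{example}

\section{Definability}\label{sec:def}

We say that $\Gamma\vdash M:A$ \emph{defines} a vector $z$ of $\Nf_\Gamma(A)$ if $\Sem M=\Sem z$ for all webs, with real coefficients. A clique is read here as a vector of $0$'s and $1$'s.

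\begin{proposition}\label{prop:def}
Let $z$ be a finitely supported state of $\Nf_\Gamma(A)$. Let $\rho=1$ if $\Deg=\Nat$, and $0\leq\rho<1$ if $\Deg=\{0,1\}$. Then, in each of the three settings, some term defines $\rho z$.
\end{proposition}
\begin{proof}
We argue by induction on the largest height in the support of $z$, for all $\Gamma$, $A$ and $\rho$. The zero vector is defined by $0$. Using abstractions we may assume that $A=\Sf^p\iota$, so that $z=(z_e)_{e\in\Deg^p}$. Let $T$ be the support of the state $\bar z=\sum_ez_e$ of $\Hd_\Gamma$. By Lemma~\ref{lem:gen} we have $\bar z\leq\sum_i\lambda_iw_i$ for generators $w_i$ and $\sum_i\lambda_i\leq1$. In $\NCOH$ there is one generator, with weight $1$.

\Case\emph{Counting.} Let $w=y(x_1,\dots,x_k)$ be one of the generators. We build a term $Q:\Sf^n\iota$, a finite partial function $\eta$ from $\Deg^n$ to $T$ and numbers $\mu_c\geq0$ such that
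\begin{equation}\label{eq:Q}
\Sem Q_c=\mu_c\Sem{\eta(c)}\quad\text{for }c\in\operatorname{dom}\eta,\qquad\sum_{\eta(c)=h}\mu_c\geq\rho\,w(h)\quad\text{for }h\in T.
\end{equation}
Let $E_j$ be the finite set of terms occurring in the $j$th bag of a term of $T$ with head $y$. We may assume that $x_j$ is supported by $E_j$, since this does not change $w$ on $T$.

We use an integer $K\geq1$ and a real $\rho'$. If $\Deg=\Nat$ then $K=\rho'=1$. Otherwise $\rho'<1$, and both are chosen below. Let $n_j$ be the cardinality of $E_j\times\{1,\dots,K\}$, and use this set to index the coordinates of $\Deg^{n_j}$. Let $\tilde x_j$ be the vector of $\Sf^{n_j}\Nf_\Gamma(B_j)=\Nf_\Gamma(\Sf^{n_j}B_j)$ whose component of degree $\delta_{(u,\kappa)}$ is $\frac1Kx_j(u)\delta_u$, the other components being $0$.

This vector is a state: in $\PCOH$ because its components add up to $x_j$, and in $\NCOH$ by Lemma~\ref{lem:gen}(1). Its terms have smaller height, so some term $M_j$ defines $\rho'\tilde x_j$. Put
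\[
Q_0=y,\qquad Q_j=(\Df^{n_j}Q_{j-1})M_j,\qquad Q=Q_k.
\]
By~\eqref{eq:D}, the components of $\Sem Q(\gamma)$ are coefficients, in indeterminates $\epsilon_{j,u,\kappa}$, of
\[
\gamma_y\Big(\sum_u\xi_{1,u}\Sem u(\gamma),\dots,\sum_u\xi_{k,u}\Sem u(\gamma)\Big)_d\qquad\text{where}\qquad\xi_{j,u}=\frac{\rho'x_j(u)}K\sum_{\kappa=1}^K\epsilon_{j,u,\kappa}.
\]
A degree $c$ of $Q$ thus consists of a monomial in the $\epsilon_{j,u,\kappa}$ and of a degree $d$. It determines the term $h=y^db_1\cdots b_k$ where $b_j(u)$ is the total exponent of the $\epsilon_{j,u,\kappa}$ for $\kappa=1,\dots,K$. By~\eqref{eq:sem}, $\Sem Q_c$ is a multiple $\mu_c\Sem h$. We set $\eta(c)=h$ when $h\in T$.

Let $h\in T$ have head $y$. If $\Deg=\Nat$, there is exactly one $c$ with $\eta(c)=h$, and $\mu_c=w(h)$. If $\Deg=\{0,1\}$, only square-free monomials are available, and
\[
\sum_{\eta(c)=h}\mu_c=w(h)\prod_{j,u}(\rho')^{b_j(u)}\,\frac{K(K-1)\cdots(K-b_j(u)+1)}{K^{b_j(u)}}.
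\]
As $T$ is finite, all these products exceed $\rho$ when $\rho'$ is close to $1$ and $K$ is large. This proves~\eqref{eq:Q}.

\Case\emph{Filtering.} Let $Q^i$, $\eta_i$ and $\mu_{i,c}$ be the data obtained for $w_i$. In $\NCOH$ the clique $z$ is given by a function $g:T\to\Deg^p$, by Lemma~\ref{lem:gen}(1), and $[g\circ\eta_1]Q^1$ defines $z$.

In $\PCOH$ put $m(h)=\sum_i\lambda_i\sum_{\eta_i(c)=h}\mu_{i,c}$, so that $m(h)\geq\rho\bar z(h)$. Choose a random partial function $g$ from $T$ to $\Deg^p$ by setting $g(h)=e$ with probability $\rho z_e(h)/m(h)$, independently for each $h$, and leaving $g(h)$ undefined if $m(h)=0$. There are finitely many outcomes. Using $\oplus_r$ and $0$, form the combination $M$ of the terms $[g\circ\eta_i]Q^i$ with weights $\lambda_i\Pr(g)$. Then
\[
\Sem M_e=\sum_{h\in T}\Pr(g(h)=e)\,m(h)\,\Sem h=\rho\sum_{h\in T}z_e(h)\Sem h.\qedhere
\]
\end{proof}

\begin{example}
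In Example~\ref{ex:fxy}, $\frac14\delta_t$ is defined by $\lambda fxy\,\pi_{11}\big((\Df^2f)(\iota_{10}x\oplus_{1/2}\iota_{01}y)\big)$, where the reindexings $\iota_d$ and $\pi_d$ are the injection and the projection of degree $d$.
\end{example}

\section{From dinatural families to resource terms}\label{sec:compl}

\subsection{Generic points}
We regard a finite set $L$ as an object with web $L$. In $\PCOH$ it is the sum of $L$ copies of $1$, and in $\NCOH$ all its signs are $-$. Let $f\subseteq L\times|X|$ be a finite relation, seen as a matrix of $0$'s and $1$'s.

The matrix $A(L,f)$ has a nonzero entry from $a$ to $a'$ iff $a'$ is obtained from $a$ by changing the labels of the positive nodes along $f$. Similarly $A(f,X)$ changes the labels of the negative nodes along the converse of $f$. The nonzero entries are finite, and they equal $1$ when $f$ is a partial injection. All this follows by induction on $A$ from the definition of $\Oc f$.

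\begin{lemma}\label{lem:E}
Let $\phi$ be a dinatural family, or a family $\Sem z$ where $z$ is any vector of $\Nf(A)$. Then for all $L$, $X$ and $f$ as above,
\begin{equation}\label{eq:E}
A(L,f)\,\phi_L=A(f,X)\,\phi_X.
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi$ be dinatural. In $\NCOH$ the relation $f$ is a morphism. In $\PCOH$ so is $rf$ for all small $r>0$. At a point with $n^+$ positive and $n^-$ negative nodes, dinaturality for $rf$ equates $r^{n^+}$ times the left side of~\eqref{eq:E} with $r^{n^-}$ times the right side. Both sides are finite. So they are equal if $n^+=n^-$, and they both vanish otherwise.

For each $t$, some positive multiple of $\delta_t$ is a state in $\PCOH$. By Propositions~\ref{prop:def} and~\ref{prop:sound}, a positive multiple of $\Sem t$ is dinatural. So $\Sem t$ has finite coefficients and satisfies~\eqref{eq:E}, and so does its support. Equation~\eqref{eq:E} is preserved by linear combinations.
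\end{proof}

A point is \emph{generic} if each of its labels occurs exactly once on a positive node and exactly once on a negative node.

\begin{lemma}\label{lem:generic}
Let $\phi$ satisfy~\eqref{eq:E}.
\begin{enumerate}
\item The coefficient $\phi_X(a)$ does not depend on $X$ and is invariant under injective renamings of the labels. We write it $\phi(a)$.
\item If $\phi(a)\neq0$, the same labels occur positively and negatively in $a$.
\item If $\phi(a)\neq0$ and the negative nodes of $a$ have distinct labels, then $a$ is generic.
\item $\phi$ is determined by its coefficients at generic points.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) to (3), $L$ is the set of labels of $a$.

(1) For an injection $f:L\to|X|$, equation~\eqref{eq:E} says that $\phi_L(a)=\phi_X(f(a))$.

(2) Let $f$ be the identity of $L$ with the label $c$ removed. At $a$, the left side of~\eqref{eq:E} is nonzero iff $c$ does not occur positively. The right side is nonzero iff $c$ does not occur negatively.

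(3) Suppose that $c$ occurs positively at least twice. Add a new label $c'$ and let $f$ be the identity together with the pair $(c,c')$. Change one positive occurrence of $c$ into $c'$. The left side of~\eqref{eq:E} is nonzero at the resulting point, hence so is the right side. So $\phi(a'')\neq0$ for a point $a''$ in which both $c$ and $c'$ occur positively, while only one negative node has its label in $\{c,c'\}$. This contradicts (2).

(4) Given a point $a$ of $A(X)$, let $L$ be its set of negative nodes and $f:L\to|X|$ their labelling. Let $a'$ be $a$ with each negative node labelled by itself. As $f$ is a function, the right side of~\eqref{eq:E} at $a'$ is a fixed positive multiple of $\phi(a)$. The left side is a fixed combination of coefficients at points whose negative labels are distinct. By (3) only generic points contribute.
\end{proof}

\subsection{Correctness}
In this section $\phi$ is a dinatural family and $a$ is a generic point with $\phi(a)\neq0$. Its set of labels is $L$. For a positive node $u$, let $\bar u$ be the negative node with the same label.

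A \emph{marking} $\sigma$ gives a sign to each label, and hence to each node. We propagate it from the leaves:
\[
\hat\sigma(w)=\begin{cases}
+&\text{if $\sigma(w)=+$, or $\hat\sigma(w')=-$ for some child $w'$ of $w$,}\\
0&\text{if $\sigma(w)=0$ and $\hat\sigma(w')=0$ for all children $w'$ of $w$,}\\
-&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:sign}
There is no marking for which $\hat\sigma$ is $-$ at the root.
\end{lemma}
\begin{proof}
Let $a_w$ be the subtree of $a$ rooted at $w$.

\Case\emph{The case of $\NCOH$.} Let $X$ have web $L$, with sign $\sigma(c)$ on the pair $c,c$ and sign $+$ on pairs of distinct labels. Two different members of a bag have distinct root labels, hence sign $+$. So the sign of a bag with itself is $-$ if some member has sign $-$ with itself, $0$ if all members have sign $0$ with themselves, and $+$ otherwise. By induction, the sign of $a_w$ with itself is $\hat\sigma(w)$. Now $a$ belongs to the clique $\phi_X$.

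\Case\emph{The case of $\PCOH$.} For $n\geq2$ let $X=\With_{c\in L}X_c$. Here $X_c$ is the product of $n$ copies of $1$ if $\sigma(c)=+$, their sum if $\sigma(c)=-$, and $1$ if $\sigma(c)=0$. For $1\leq i\leq n$ let $a_w^i$ be $a_w$ with each label $c$ replaced by the $i$th point of $X_c$, or by its only point. These $n$ points are distinct if $\hat\sigma(w)\neq0$ and equal otherwise. Let $v_w$ be the characteristic vector of the set they form.

Call a vector \emph{bounded} if it is $K$ times a state, and \emph{cobounded} if it is $K$ times an element of the polar of the states, with $K$ independent of $n$ and $i$. We show by induction that $v_w$ is bounded if $\hat\sigma(w)\geq0$, that it is cobounded if $\hat\sigma(w)\leq0$, and that each $\delta_{a_w^i}$ is both. Let $d$ be the degree of $w$ and $c$ its label.

Suppose $\hat\sigma(w)\geq0$. The power series $v_w$ maps states $\vec y$ to a sum with one term for each of the distinct points $a^i_w$. This term is a basis vector of $X_c$, placed in degree $d$, multiplied by one coordinate $y_j(a^i_{w'})$ for each child $w'$. These coordinates are uniformly bounded. If $\sigma(w)=+$, the $n$ basis vectors add up to a state. If $\hat\sigma(w')=-$ for some child, then $\sum_iy_j(a^i_{w'})$ is uniformly bounded. If $\hat\sigma(w)=0$, there is only one term. In all cases $v_w$ is bounded.

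Suppose $\hat\sigma(w)\leq0$. Then $\hat\sigma(w')\geq0$ for all children. So there is $\kappa>0$, independent of $n$, such that each $y_j=\kappa\sum_{w'}v_{w'}$ is a state, where $w'$ ranges over the $j$th bag. Since $\sigma(w)\leq0$, the coordinates in $X_c$ of a state of $X$ add up to at most $1$. Apply this to $F(\vec y)_d$, for any state $F$. We get $\kappa^r\langle F,v_w\rangle\leq1$, where $r$ is the number of children of $w$. So $v_w$ is cobounded.

The same two computations, with a single value of $i$, give the claim on $\delta_{a^i_w}$.

If the root $w$ had $\hat\sigma(w)=-$, then $\langle\phi_X,v_w\rangle$ would be bounded independently of $n$. But it equals $n\phi(a)$ by Lemma~\ref{lem:generic}(1).
\end{proof}

Let $G$ be the directed graph with an edge from each node to each of its children, and from each positive node $u$ to $\bar u$. A positive node \emph{follows} $u$ if it is a child of $\bar u$. Each positive node other than the root follows exactly one node. If $G$ is acyclic, the positive nodes therefore form a second tree with the same root, which we call the \emph{syntax tree}. We say that $v$ \emph{precedes} $u$ if it is a proper ancestor of $u$ in that tree.

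\begin{lemma}\label{lem:correct}
The graph $G$ is acyclic. For each positive node $u$, the parent of $\bar u$ is $u$ or precedes $u$.
\end{lemma}
\begin{proof}
Suppose that $G$ has a cycle. Mark by $-$ the labels of the edges $u\to\bar u$ that it uses, and by $0$ the others. Following the cycle shows that each negative node marked $-$ has a proper descendant marked $-$. By induction from the leaves, if $a_w$ contains a node marked $-$, then $\hat\sigma(w)$ is $-$ for positive $w$ and $+$ for negative $w$; otherwise it is $0$. So the root contradicts Lemma~\ref{lem:sign}.

Let $v$ be the parent of $\bar u$, and suppose that $v$ is not $u$ and does not precede $u$. Nor does $u$ precede $v$, since this would give a cycle from $\bar u$ through $v$. So the branches of the syntax tree leading to $u$ and $v$ separate at a node $w$. Write them $w,u_1,\dots,u_m=u$ and $w,v_1,\dots,v_n=v$, with $m,n\geq1$. Mark the labels of $u_1,\dots,u_m$ by $-$, those of $v_1,\dots,v_{n-1}$ by $+$, and all others by $0$.

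We claim that $\hat\sigma\leq0$ at each positive node other than the $v_i$, and that $\hat\sigma\geq0$ at each negative node other than $\bar u$. We argue by induction from the leaves.
\begin{itemize}
\item A positive node other than the $v_i$ has $\sigma\leq0$, and $\bar u$ is not one of its children. So it has $\hat\sigma\leq0$. Moreover it has $\hat\sigma=-$ if it is some $u_i$, or if it has a child with $\hat\sigma=+$.
\item The nodes $\bar v_i$ with $i<n$ have $\sigma=+$. The node $\bar w$ and the nodes $\bar u_i$ with $i<m$ have some $u_j$ as a child. All these nodes have $\hat\sigma=+$.
\item Any other negative node, apart from $\bar u$, has $\sigma=0$ and no $v_i$ among its children. So it has $\hat\sigma\geq0$.
\end{itemize}
In particular $\hat\sigma(\bar w)=+$. No $v_i$ is an ancestor of $\bar w$ in $a$, because $G$ is acyclic and has a path from $\bar w$ to $v_i$. So the ancestors of $\bar w$ have alternately $\hat\sigma=-$ and $\hat\sigma=+$. The root is positive and has $\hat\sigma=-$, which is again impossible.
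\end{proof}

\begin{proposition}\label{prop:sum}
Every dinatural family is $\Sem z$ for a unique vector $z$ of $\Nf(A)$.
\end{proposition}
\begin{proof}
Let $a$ be generic with $\phi(a)\neq0$. Using its syntax tree, we associate with each positive node $u$ a term $t_u=\lambda\vec x\,\langle e\rangle y^db_1\cdots b_k$. The degrees $e$ and $d$ are those of $u$ and $\bar u$. The bags consist of the terms of the children of $\bar u$. If $\bar u$ lies in the $j$th bag of $v$, then $y$ is the $j$th variable bound at $v$; it is in scope by Lemma~\ref{lem:correct}. The term $t$ of the root satisfies $a=\Pt(t,\ell)$ for an injective $\ell$. It is the only such term, since our construction recovers $t$ from $\Pt(t,\ell)$ whenever $\ell$ is injective.

For each $t$, choose an injective $\ell$ and put $z(t)=\phi(a)/\Sem t(a)$ where $a=\Pt(t,\ell)$. In $\NCOH$ this means $z(t)=\phi(a)$. By Lemma~\ref{lem:generic}(1) the choice of $\ell$ does not matter. This $z$ is the only vector for which $\Sem z$ agrees with $\phi$ at all generic points. We conclude by Lemmas~\ref{lem:E} and~\ref{lem:generic}(4).
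\end{proof}

\subsection{Reading back}\label{sec:readback}
It remains to see that $z$ is a state. We test $\phi$ at the single object $U=\With_\Gamma\Hd_\Gamma$, where $\Gamma$ ranges over all contexts.

\begin{proposition}\label{prop:rb}
There is a morphism $\Rb\in\cL(A(U),\Nf(A))$ such that $\Rb\,\Sem t_U=\delta_t$ for all closed resource terms $t$ of type $A$.
\end{proposition}
\begin{proof}
By induction on $B=B_1\To\cdots\To B_k\To\Sf^q\iota$, we define states $\Var_{l,B}$ of $B(U)$ for $l\geq1$, and morphisms $\Rb_{\Gamma,B}\in\cL(B(U),\Nf_\Gamma(B))$.

If $\Gamma$ has length $n$, the morphism $\Rb_{\Gamma,B}$ applies its argument to $\Var_{n+1,B_1},\dots,\Var_{n+k,B_k}$. It then applies $\Sf^q$ of the projection from $U$ to $\Hd_{\Gamma,B_1,\dots,B_k}$.

The state $\Var_{l,B}$ is the transpose of a morphism from $\Into^{\otimes q}\otimes\Oc B_1(U)\otimes\cdots\otimes\Oc B_k(U)$ to $U$, which we give by its components. If the $l$th type of $\Gamma$ is $B$, its component at $\Gamma$ is
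\[
\mathrm{in}_l\circ(\Into^{\otimes q}\otimes\Oc\Rb_{\Gamma,B_1}\otimes\cdots\otimes\Oc\Rb_{\Gamma,B_k}).
\]
Otherwise this component is $0$. These constructions use only the structure of a model of linear logic, so they are valid in both categories.

Let $\Var_\Gamma$ be the environment made of the $\Var_{l,B}$, where $B$ is the $l$th type of $\Gamma$. We prove by induction on terms that
\begin{enumerate}
\item the component at $\Gamma$ of $\Sem h(\Var_\Gamma)$ is $\delta_h$, for $h\in|\Hd_\Gamma|$;
\item $\Rb_{\Gamma,B}(\Sem t(\Var_\Gamma))=\delta_t$, for $t\in|\Nf_\Gamma(B)|$.
\end{enumerate}
Statement (2) for $\lambda\vec x\,\langle e\rangle h$ is statement (1) for $h$ in the extended context. For $h=y^db_1\cdots b_k$, equation~\eqref{eq:sem} and statement (2) for the elements of the bags show that the component in (1) is
\[
[\xi^b]\ \mathrm{in}_y\Big(\delta_d\otimes\Big(\sum_u\xi_{1,u}\delta_u\Big)^!\otimes\cdots\otimes\Big(\sum_u\xi_{k,u}\delta_u\Big)^!\Big)=\delta_h.
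\]
The required morphism is $\Rb_{\Gamma,A}$ for the empty context.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\phi$ is dinatural, then $\phi=\Sem z$ for a unique $z$ by Proposition~\ref{prop:sum}. By Proposition~\ref{prop:rb} we have $z=\Rb\,\phi_U$, which is a state. So (1) implies (2).

A state $z$ is the lub of an increasing sequence of finite restrictions $z^{(n)}$. In \Dprob{} we multiply $z^{(n)}$ by $1-1/n$. Proposition~\ref{prop:def} then shows that (2) implies (3). Proposition~\ref{prop:sound} shows that (3) implies (1).

A point of $A(1)$ lies in the support of only finitely many $\Sem t_1$, because $t$ is determined by a bijection between its positive and negative nodes. Each $\Sem t_1$ is nonzero. So if $\phi$ is finite, then $z$ has finite support and Proposition~\ref{prop:def} applies.
\end{proof}

\subsection{Consequences and limits}
At ordinary types, the differential constructs only select and reweight runs of ordinary programs.

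\begin{corollary}\label{cor:dom}
Every finite dinatural family of an ordinary type is below the denotation of an ordinary term.
\end{corollary}
\begin{proof}
By~\eqref{eq:sem}, $\Sem{y(x_1,\dots,x_k)}(\gamma)=\gamma_y(\Sem{x_1}(\gamma),\dots,\Sem{x_k}(\gamma))$. Apply Lemma~\ref{lem:gen}(2) or (3), restrict each $x_j$ to the relevant subterms, and argue by induction on the height.
\end{proof}

\begin{remark}
The theorem also covers the formulas built from $\iota$ with $\Sf$, $\To$, $\Lto$ and finite products. In both models $X$ is a natural retract of $\Oc X$, through the inclusion of singleton multisets. After currying, such a formula is therefore a natural retract of a finite product of types, through an inclusion of webs. Its dinatural families are those of this product which vanish outside the smaller web, and the terms approximating them vanish there too.
\end{remark}

\begin{remark}
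Non-uniformity is needed. In Girard's coherence spaces with the multiset exponential, $\{([a,a],a)\mid a\in|X|\}$ is a natural transformation from $\Oc X$ to $X$. Indeed two coherent points with a common image under a linear map are equal. But the only resource term of type $\iota\To\iota$ is the identity.
\end{remark}

\begin{remark}\label{rk:fourth}
The theorem fails for $\NCOH$ with $\Deg=\{0,1\}$. The exponential of~\cite{BE01} gives another model of that calculus~\cite{EW25}, with the same denotations of terms. In it, the multisets $[\,]$ and $[*,*]$ of $\Oc1$ are neutral. Now $\{\lambda fx\,\langle0\rangle f[\,],\ \lambda fx\,\langle1\rangle f[x,x]\}$ is a clique of $\Nf((\iota\To\iota)\To\iota\To\Sf\iota)$. In the other model its two points at $X=1$ have neutral inputs and outputs of sign $-$, so they lie in the denotation of no common term. In \Dprob{} the random choice of $\kappa$ in Proposition~\ref{prop:def} overcomes this obstacle, by telling repeated calls apart with high probability.
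\end{remark}

\section{The largest deterministic fragment}\label{sec:max}

We now give a description of the deterministic case which does not mention coherence. Let $A$ be an ordinary type and $Z$ any set of closed resource terms of type $A$. Taylor expansion and normalization turn terms of the differential $\lambda$-calculus into sets of this kind. Let $\Bool=\iota\To\iota\To\iota$, with its two terms $\mathbf t$ and $\mathbf f$.

A \emph{test} is an ordinary type $U$ together with a closed simply typed $\lambda$-term $C:A[U/\iota]\To\Bool$. Its \emph{outcome} is the subset $\Sem C_1(\Sem Z_{U(1)})$ of $|\Bool(1)|$, computed in the relational model. We identify $\mathbf t$ and $\mathbf f$ with the points they denote. The set $Z$ is \emph{deterministic} if no outcome contains both $\mathbf t$ and $\mathbf f$.

\begin{theorem}\label{th:max}
The following conditions are equivalent.
\begin{enumerate}
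\item $Z$ is deterministic.
\item $Z$ is a clique of $\Nf(A)$.
\item $\Sem Z$ is the union of an increasing sequence of denotations of terms of \Tdet.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (2) and (3) are equivalent by Theorem~\ref{th:main} and Proposition~\ref{prop:sum}. They imply (1), because outcomes are then cliques, and $\mathbf t,\mathbf f$ have sign $-$.

Suppose that $s,t\in Z$ have sign $-$; if $s=t$ we take two copies. Unfolding the definition of signs gives occurrences $s=s_0,s_1,\dots,s_n$ in $s$ and $t=t_0,t_1,\dots,t_n$ in $t$ with the following properties. For $r<n$ the terms $s_r$ and $t_r$ have the same head, and $s_{r+1}$ and $t_{r+1}$ lie in their bags of the same index $j_r$. The heads of $s_n$ and $t_n$ are different. Notice that $s_r$ and $t_r$ have the same context and the same type.

Let $I$ be the set of all occurrences of subterms in $s$ and in $t$, with $s_r$ and $t_r$ identified to one element $p_r$. Let $U=(\iota^I\To\iota)\To\Bool$, where $\iota^I\To\iota$ has one argument for each element of $I$. This type encodes $I$-tuples of booleans, by
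\[
\langle P_i\rangle_{i\in I}=\lambda k\,v\,w\ k\,(P_i\,v\,w)_{i\in I},\qquad Q\cdot i=(Q)\,\lambda\vec v\,v_i.
\]
We also use the usual conditional on $\Bool$, which is linear in the tested boolean.

By induction on types we define closed terms $V_{l,B}:B[U/\iota]$, standing for the $l$th variable when its type is $B$. If $i\in I$ has type $C_1\To\cdots\To C_m\To\iota$ in a context of length $l$, put
\[
\Run_i(x)=(x\,V_{l+1,C_1}\cdots V_{l+m,C_m})\cdot i.
\]
Let $u$ be an occurrence and $x_1,\dots,x_k$ variables, one for each bag of $u$. The term $E_u:\Bool$ evaluates $\Run_{u'}(x_j)$ in turn, for each $j$ and each occurrence $u'$ in the $j$th bag of $u$ which is not one of the $p_r$. It does so by conditionals with equal branches. It then returns $\mathbf t$ if $u$ is in $s$ and $\mathbf f$ if $u$ is in $t$. We set $V_{l,B}=\lambda x_1\dots x_k\,\langle P_i\rangle_{i\in I}$, where $P_i$ is
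\begin{itemize}
\item $E_u$, if $i=u$ is none of the $p_r$ and its head is $(l,B)$;
\item $\mathsf{if}\ \Run_{p_{r+1}}(x_{j_r})\ \mathsf{then}\ E_{s_r}\ \mathsf{else}\ E_{t_r}$, if $i=p_r$ with $r<n$ and the common head is $(l,B)$;
\item $E_{s_n}$ or $E_{t_n}$, if $i=p_n$ and $(l,B)$ is the head of $s_n$ or of $t_n$ respectively;
\item $\mathbf t$ in all other cases.
\end{itemize}
Write $V_\Gamma$ for the environment denoted by these terms. We claim that $\Run_u(\Sem u(V_\Gamma))$ contains $\mathbf t$ for each occurrence $u$ in $s$, where $\Gamma$ is the context of $u$.

Let $u$ have head $y$ and bags $b_1,\dots,b_k$. By~\eqref{eq:sem}, this set is the coefficient of $\xi^b$ in the component of index $u$ of $V_y$, evaluated at $x_j=\sum_{u'}\xi_{j,u'}\Sem{u'}$. By induction and linearity, $\Run_{u'}(x_j)$ contains the monomial $\xi_{j,u'}\mathbf t$ for each $u'$ in the $j$th bag. When these calls return $\mathbf t$, the component makes exactly one call for each such occurrence $u'$ and returns $\mathbf t$. So it contains $\xi^b\mathbf t$, as claimed.

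Symmetrically, the occurrences in $t$ yield $\mathbf f$. Hence the outcome of the test $\lambda x\,\Run_{p_0}(x)$ contains both booleans.
\end{proof}

\section{Data types}\label{sec:pcf}

We turn to PCF. Types are now built on $\Tnat$ instead of $\iota$. Terms include numerals $\underline n:\Tnat$, and $\mathsf{case}(M,P_0,\dots,P_r):\Sf^p\Tnat$ for $M:\Tnat$ and $P_n:\Sf^p\Tnat$. We interpret an integer as a linear map on continuations:
\[
\Tnat(X,Y)=(\With_{n\in\Nat}X)\Lto Y,\qquad\Sem{\underline n}(k)=k_n,\qquad\Sem{\mathsf{case}(M,\vec P)}_e(k)=\Sem M\big((\Sem{P_n}_e(k))_{n\in\Nat}\big),
\]
with $P_n=0$ for $n>r$. Since $\Tnat(1)=\bigoplus_{n\in\Nat}1$, the value at $X=1$ is the standard semantics. The arithmetic constructs, the $\mathsf{let}$ and the fixpoints of~\cite{E23b} denote increasing lubs of such terms, so adding them changes nothing below.

The definition of $\Nf_\Gamma(A)$ from $\Hd$ is unchanged, and now
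\[
\Hd_\Gamma=\Big(\bigoplus_{n\in\Nat}1\Big)\oplus\bigoplus_{y\in\Gamma}\Into^{\otimes q}\otimes\Oc\Nf_\Gamma(B_1)\otimes\cdots\otimes\Oc\Nf_\Gamma(B_k)\otimes\With_{n\in\Nat}\Hd_\Gamma.
\]
Its points are the numerals and the terms $y^d\vec b\triangleright(n,h')$, which call $y$, require the answer $n$ and continue as $h'$. The height of such a term exceeds that of $h'$. With $\Sem{y^d\vec b}$ given by~\eqref{eq:sem}, we set
\[
\Sem{y^d\vec b\triangleright(n,h')}(\gamma)(k)=\Sem{y^d\vec b}(\gamma)\big(\mathrm{in}_n(\Sem{h'}(\gamma)(k))\big).
\]

\begin{theorem}\label{th:pcf}
Theorem~\ref{th:main} holds for these types and terms, in all three settings.
\end{theorem}
\begin{proof}
We go through the four parts of the proof.

\Case\emph{Soundness.} In Proposition~\ref{prop:sound}, relate $x$ and $y$ at type $\Sf^p\Tnat$ when $f(x_d(k))=y_d((fk_n)_n)$ for all $d$ and all states $k$. These are linear equations, preserved by numerals and by $\mathsf{case}$. Statements (1) and (2) of that proof are immediate at this type.

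\Case\emph{Definability.} Lemma~\ref{lem:gen} holds with the same proof. The generators are now the $\delta_{\underline n}$ and the $y(\vec x)\otimes(x'_n)_n$, where the $x'_n$ are states of $\Hd_\Gamma$. Only the counting step of Proposition~\ref{prop:def} needs an addition. For $\delta_{\underline n}$ take $Q=\underline n$.

For a generator of the second kind, build $Q':\Sf^m\Tnat$ as before, satisfying~\eqref{eq:Q} with $\sqrt\rho$ for the calls $y^d\vec b$ which begin the terms of $T$. Let $E'$ be the set of pairs $(n,h')$ which follow these calls in $T$. By induction, let $P_n$ define the vector whose component of degree $\delta_{(n,h')}\in\Deg^{E'}$ is $\sqrt\rho\,x'_n(h')\delta_{h'}$, for $(n,h')\in E'$. Take
\[
Q=(\Df^m\lambda v\,\mathsf{case}(v,\vec P))Q'.
\]
As $\mathsf{case}$ is linear in $v$, the component of $Q$ of degree $(c,\delta_{(n,h')})$ is $\sqrt\rho\,\mu_c\,x'_n(h')\Sem{\eta(c)\triangleright(n,h')}$. This gives~\eqref{eq:Q}.

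\Case\emph{Correctness.} A point of $\Tnat(X,Y)$ has the form $((n,c),c')$. So points are still labelled trees, with two kinds of nodes. Each of the former nodes, now called a \emph{question}, has exactly one additional child, its \emph{answer}. This child is a leaf and carries an integer. Lemmas~\ref{lem:E} to~\ref{lem:correct} keep their proofs, an answer being treated as a bag with one member.

In the points of $\Sem t$, the positive questions are the subterms and the positive answers are the continuations $h'$. The negative questions are the calls and the negative answers are the numerals. The parent of a numeral is the innermost subterm containing it. To carry out the construction of Proposition~\ref{prop:sum}, we must derive this last property for a generic point satisfying Lemma~\ref{lem:correct}.

Start from a positive question $q$ and move to $\bar q$. While the current negative node is a question, move to its answer $u$ and then to $\bar u$. By acyclicity this chain ends at a negative answer; let $\pi(q)$ be the parent of that answer. Chains starting from distinct questions are disjoint, and each question has only one answer. So $\pi$ is a permutation of the positive questions. The only positive question on the chain is $q$. By Lemma~\ref{lem:correct}, $\pi(q)$ is therefore $q$ or precedes $q$. A permutation with this property is the identity, which is what we needed.

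\Case\emph{Reading back.} Keep $U=\With_\Gamma\Hd_\Gamma$. Let $k^0$ be the state of $\With_nU$ such that all components of $k^0_n$ are $\delta_{\underline n}$. The morphism $\Rb_{\Gamma,B}$ now supplies the continuation $k^0$ before projecting. The component at $\Gamma$ of $\Var_{l,B}$ has one more tensor factor, the projection from $\With_nU$ to $\With_n\Hd_\Gamma$.

We show that the component at $\Gamma$ of $\Sem h(\Var_\Gamma)(k^0)$ is $\delta_h$. For a numeral this is the definition of $k^0$. For $y^d\vec b\triangleright(n,h')$ the new factor is $\delta_{(n,h')}$ by induction, and the other factors are computed as in Proposition~\ref{prop:rb}.
\end{proof}

\begin{corollary}\label{cor:pcf}
In each setting, a state of the standard interpretation $A(1)$ of a PCF type is the lub of an increasing sequence of denotations of programs iff it is $\phi_1$ for some dinatural family $\phi$.
\end{corollary}
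\begin{proof}
The condition is sufficient by Theorem~\ref{th:pcf}. Conversely, let the $\Sem{M_n}_1$ increase to $x$, and write $\Sem{M_n}=\Sem{z^{(n)}}$. By compactness a subsequence of the $z^{(n)}$ converges pointwise to a state $z$ of $\Nf(A)$. Each coefficient of $\Sem{z^{(n)}}_1$ involves a fixed finite set of resource terms. Hence $\Sem z_1=x$, and $\Sem z$ is dinatural.
\end{proof}

\begin{example}
At type $\Tnat\To\Tnat$, only two resource terms contribute to the monomial $v_0v_1$ with a given result, one for each order of the two calls. Each has coefficient at most $1$ in a state. So $2v_0v_1$ extends to a dinatural family and $4v_0v_1$ does not.
\end{example}

\section*{Conclusion}
Coherent differentiation was introduced to make derivatives compatible with deterministic and probabilistic models. For uniform families the converse also holds: up to limits, these models contain nothing else. The object $\Nf(A)$ gives an exact criterion for summability, since two programs are summable for every interpretation of the ground type iff their pair is a state of $\Nf(\Sf A)$.

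The result has limits. We define finite families and only approximate the others. We use all finite reindexings, and we have not determined what a smaller set of them can define. The deterministic calculus with first derivatives alone is incomplete (Remark~\ref{rk:fourth}), and it would be interesting to describe the families it defines. It also remains to treat the positive connectives of linear logic without passing through continuations.

\begin{thebibliography}{99}\small
\bibitem{AJ94} S.~Abramsky, R.~Jagadeesan. Games and full completeness for multiplicative linear logic. \emph{J. Symbolic Logic} 59, 1994.
\bibitem{Atk09} R.~Atkey. Syntax for free: representing syntax with binding using parametricity. \emph{TLCA}, 2009.
\bibitem{BFSS90} E.~S.~Bainbridge, P.~Freyd, A.~Scedrov, P.~Scott. Functorial polymorphism. \emph{Theoret. Comput. Sci.} 70, 1990.
\bibitem{BS91} U.~Berger, H.~Schwichtenberg. An inverse of the evaluation functional for typed $\lambda$-calculus. \emph{LICS}, 1991.
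\bibitem{BHS05} R.~Blute, M.~Hamano, P.~Scott. Softness of hypercoherences and MALL full completeness. \emph{Ann. Pure Appl. Logic} 131, 2005.
\bibitem{BS96} R.~Blute, P.~Scott. Linear L\"auchli semantics. \emph{Ann. Pure Appl. Logic} 77, 1996.
\bibitem{Bou11} P.~Boudes. Non-uniform (hyper/multi)coherence spaces. \emph{Math. Struct. Comput. Sci.} 21, 2011.
\bibitem{BHP13} P.~Boudes, F.~He, M.~Pagani. A characterization of the Taylor expansion of lambda-terms. \emph{CSL}, 2013.
\bibitem{BE01} A.~Bucciarelli, T.~Ehrhard. On phase semantics and denotational semantics: the exponentials. \emph{Ann. Pure Appl. Logic} 109, 2001.
\bibitem{DL19} U.~Dal Lago, T.~Leventis. On the Taylor expansion of probabilistic $\lambda$-terms. arXiv:1904.09650, 2019.
\bibitem{DE11} V.~Danos, T.~Ehrhard. Probabilistic coherence spaces as a model of higher-order probabilistic computation. \emph{Inform. and Comput.} 209, 2011.
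\bibitem{DHPP26} H.~Devarajan, D.~Hughes, G.~Plotkin, V.~Pratt. Observational full completeness for multiplicative linear logic in Chu spaces. arXiv:2612.05047, 2026.
\bibitem{E22} T.~Ehrhard. Differentials and distances in probabilistic coherence spaces. \emph{Log. Methods Comput. Sci.} 18(3), 2022.
\bibitem{E23a} T.~Ehrhard. Coherent differentiation. arXiv, July 2021; revised version in \emph{Math. Struct. Comput. Sci.} 33, 2023.
\bibitem{E23b} T.~Ehrhard. A coherent differential PCF. \emph{Log. Methods Comput. Sci.} 19(4), 2023.
\bibitem{ER03} T.~Ehrhard, L.~Regnier. The differential lambda-calculus. \emph{Theoret. Comput. Sci.} 309, 2003.
\bibitem{ER08} T.~Ehrhard, L.~Regnier. Uniformity and the Taylor expansion of ordinary lambda-terms. \emph{Theoret. Comput. Sci.} 403, 2008.
\bibitem{EW25} T.~Ehrhard, A.~Walch. Coherent Taylor expansion as a bimonad. arXiv:2310.01907.
\bibitem{EW26} T.~Ehrhard, A.~Walch. Coherent differentiation with a monoid of degrees: derivatives, Taylor expansion, finite differences\dots{} arXiv:2610.29874, 2026.
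\bibitem{HO00} M.~Hyland, C.-H.~L.~Ong. On full abstraction for PCF: I, II, and III. \emph{Inform. and Comput.} 163, 2000.
\bibitem{Lai03} J.~Laird. A game semantics of linearly used continuations. \emph{FoSSaCS}, 2003.
\bibitem{Lam08} F.~Lamarche. Proof nets for intuitionistic linear logic: essential nets. INRIA research report, 2008.
\bibitem{Loa94} R.~Loader. Linear logic, totality and full completeness. \emph{LICS}, 1994.
\bibitem{Pag06} M.~Pagani. Acyclicity and coherence in multiplicative exponential linear logic. \emph{CSL}, 2006.
\bibitem{PA93} G.~Plotkin, M.~Abadi. A logic for parametric polymorphism. \emph{TLCA}, 1993.
\bibitem{Ret97} C.~Retor\'e. A semantic characterisation of the correctness of a proof net. \emph{Math. Struct. Comput. Sci.} 7, 1997.
\bibitem{Tan97} A.~Tan. \emph{Full completeness for models of linear logic}. PhD thesis, University of Cambridge, 1997.
\bibitem{TAH26} T.~Tsukada, K.~Asada, K.~Hirata. Full definability in a profunctorial model. arXiv:2604.26829, 2026.
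\bibitem{TO16} T.~Tsukada, C.-H.~L.~Ong. Plays as resource terms via non-idempotent intersection types. \emph{LICS}, 2016.
\bibitem{Vau19} L.~Vaux. Normalizing the Taylor expansion of non-deterministic $\lambda$-terms, via parallel reduction of resource vectors. \emph{Log. Methods Comput. Sci.} 15(3), 2019.
\end{thebibliography}

\end{document}
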